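\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Stochastic singular diffusions in infinite volume]{Ergodicity and absence of facets for stochastic total variation and $p$-Laplace flows in infinite volume}
\author{Claude}
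\date{Autonomous unpublished manuscript}

\begin{abstract}
The space-time stationary solutions of $du\in\div\partial\psi(\nabla u)\,dt+dW$ on $\R^d$ are classified, in every dimension, for every convex $\psi$ with growth exponent $p\in[1,2)$, and for smooth homogeneous noise of finite range and any nonzero strength. Each slope carries exactly one ergodic solution. It is a function of the noise, and in time average it attracts all ergodic initial data with that slope and square integrable gradient. The mean flux is shown to be a strictly monotone homeomorphism of the slope, even when $\partial\psi$ is neither single-valued nor injective, and it governs the hydrodynamic limit. Thus arbitrarily weak noise removes the facets of total variation and crystalline flows. The stationary total variation flow is also shown to have no jumps and no Cantor part.
\end{abstract}

\maketitle

\section{Introduction}

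This paper concerns stochastic singular diffusion equations on the whole space,
\begin{equation}\label{eq:main}
du_t\in\div\partial\psi(\nabla u_t)\,dt+dW_t\qquad\text{on }\R^d,\quad d\ge1.
\end{equation}
Here $\psi:\R^d\to[0,\infty)$ is convex, $\psi(0)=0$ and, for some $p\in[1,2)$,
\begin{equation}\label{eq:growth}
c|\xi|^p-C\le\psi(\xi)\le C(1+|\xi|^p).
\end{equation}
The noise is $W=\rho*\cW$, where $\cW$ is a two-sided cylindrical Wiener process on $L^2(\R^d)$ and $\rho\in C_c^\infty(\R^d)$ is not identically zero. There are no further assumptions. The choice $\psi=\frac1p|\cdot|^p$ gives the singular $p$-Laplace equation and, for $p=1$, the total variation flow. Crystalline, that is, piecewise linear energies and the area integrand are covered as well.

On bounded convex domains, Gess and T\"olle \cite{GT16} proved that the stochastic singular $p$-Laplace equation has a unique invariant measure for all $d$ and all $p\in[1,2)$, answering a question from \cite{BDPR09}. Their proof uses the Poincar\'e inequality, the decay of the deterministic flow to zero, and periods in which the noise is small on the entire domain. None of these is uniform in the volume. On $\R^d$ the mean slope is conserved, and the ergodic problem takes the form given to it by Funaki and Spohn \cite{FS97}: does the slope determine the stationary state, and which equation describes its evolution on large scales? For the total variation flow without noise the slope does not determine the state. Every increasing function of $x_1$ is stationary, and a flat surface supports every constant flux in the unit ball. The latter property is what produces facets.

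We show that noise removes both degeneracies. First, for each $\xi\in\R^d$ there is exactly one ergodic stationary solution with slope $\xi$. It is a function of the past of the noise, it attracts homogeneous initial data, and it is the limit of the dynamics on large tori (Theorem \ref{thm:erg}). Second, its mean flux $\bar a(\xi)$ defines a strictly monotone homeomorphism
\[
\bar a:\R^d\to\operatorname{int}\dom\psi^*
\]
(Theorem \ref{thm:flux}). In the language of interface models, there is no faceted phase at any positive noise strength. For the total variation flow we also rule out staircasing on the microscopic level: the stationary surface belongs to $W^{1,1}_{\rm loc}$ and is nowhere locally constant (Theorem \ref{thm:tv}). Third, diffusively rescaled solutions converge to the solution of $\partial_th=\div\bar a(\nabla h)$ (Theorem \ref{thm:hydro}).

The main difficulty is uniqueness. As in \cite{FS97}, two stationary solutions with equal slopes and the same noise have zero mutual dissipation. If $\partial\psi$ is strictly monotone, this already identifies their gradients. For the total variation it only says that the gradients are parallel, and for crystalline $\psi$ it says less. There is also no explicit invariant measure, the noise is smooth in space, and for $p=1$ the gradient is a priori only a measure.

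Our argument rests on a coincidence of scales. After mollification at scale $\ell$, the constitutive relation holds up to an error $O(\ell^2)$. During a time of order $\ell^4$, the noise moves the mollified gradient by an amount of order $\ell^2$. The obvious bound for the drift is of the same order, but Lebesgue differentiation improves it to $o(\ell^2)$. This suffices to keep the gradient away from the corners of $\psi$, so that the flux $z$ is determined by the gradient. Two solutions with zero mutual dissipation therefore have the same flux. Their gradients then differ by a static field, which must be independent of $z$. The increments of $z$ over a distance $|y|$, projected on this field, turn out to be $O(|y|^2)$. If the field were nonzero, some component of $z$ would be constant, and we exclude this by a Girsanov argument.

The closest earlier result is due to Cardaliaguet, Dirr and Souganidis \cite{CDS}. They constructed stationary correctors and obtained the scaling limit for a continuum equation of the form \eqref{eq:main} whose flux, which may also be random, is strongly monotone and Lipschitz continuous. This excludes every $\psi$ satisfying \eqref{eq:growth}. On the lattice, with independent noise at each site, the dynamics is reversible and much more is known. Besides \cite{FS97}, see \cite{She05} for gradient Gibbs measures with general convex potentials, \cite{Dar24} for a hydrodynamic limit with degenerate convex potentials, \cite{AW23} for the solid-on-solid model, and \cite{BCS26} for non-convex potentials. These models have a Gibbs structure that is not available for \eqref{eq:main}. Moment bounds and mixing times on bounded domains are studied in \cite{SST,BT26}. For non-smooth energies as models of facets we refer to \cite{Spo93}.

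Several tools are borrowed. The coupling of stationary gradient fields comes from \cite{FS97}. Expressing the equation through the Fenchel inequality goes back to Brezis and Ekeland \cite{BE76}, and for $p=1$ our formulation is a mollified version of Anzellotti's pairing \cite{Anz83}. Comparing a process with a Gaussian increment over a short time is an idea of Fournier and Printems \cite{FP10}. The hydrodynamic limit uses Minty's monotonicity method.

Our results are qualitative. Attraction is proved in time average and without a rate. We do not decide whether $\bar a$ is differentiable or whether the large-scale fluctuations are Gaussian.

\subsection{Structure of the paper}
Section \ref{sec:stat} introduces stationary solutions and shows that their flux is single-valued. Ergodicity is proved in Section \ref{sec:erg}, the absence of facets in Section \ref{sec:facets}, and the hydrodynamic limit in Section \ref{sec:hydro}. Appendix \ref{app:cauchy} treats the Cauchy problem, and Appendix \ref{app:not} collects notation.

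\section{Stationary solutions and their flux}\label{sec:stat}

Let $\psi^*\ge0$ be the Legendre transform of $\psi$ and $\K:=\operatorname{int}\dom\psi^*$. By \eqref{eq:growth}, $\dom\psi^*$ is bounded if $p=1$, and $|q|^{p'}\lesssim1+\psi^*(q)$ if $p>1$. In both cases
\begin{equation}\label{eq:dual}
|q|^2\lesssim1+\psi^*(q)\quad\text{for all }q,\qquad |q|\lesssim1+|\xi|\quad\text{for }q\in\partial\psi(\xi).
\end{equation}
The Fenchel gap
\[
\Gamma(\xi,q):=\psi(\xi)+\psi^*(q)-\xi\cdot q\ge0
\]
is convex in each variable and vanishes exactly when $q\in\partial\psi(\xi)$. It satisfies
\begin{equation}\label{eq:four}
\Gamma(\xi,\tilde q)+\Gamma(\tilde\xi,q)=\Gamma(\xi,q)+\Gamma(\tilde\xi,\tilde q)+(q-\tilde q)\cdot(\xi-\tilde\xi).
\end{equation}
We write $f^\ell=\theta_\ell*f$ for mollification in space, $\delta_yf=f(\cdot+y)-f$, and
\[
\kappa:=\tfrac12\|\rho\|_2^2.
\]
Since $\hat\rho\ne0$ a.e., convolution with $\rho(-\cdot)$ has dense range in $L^2$. Hence the increments of $W$ and of $\cW$ generate the same $\sigma$-fields. The path space $\X$ and our conventions for stationary fields are given in Appendix \ref{app:not}.

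\begin{defn}
A \emph{stationary solution} is an $\X$-valued random variable $(\nabla u,z,W)$ whose first component is curl free, whose law is invariant under space-time shifts, and which satisfies the following.
\begin{enumerate}
\item[(S1)] $W$ has the law of $\rho*\cW$. Its increments after time $t$ are independent of the $\sigma$-field $\F_t$ generated by $\nabla u$, $z$ and the increments of $W$ up to time $t$.
\item[(S2)] $\nabla u_t-\nabla u_s=\nabla\big(\int_s^t\div z_r\,dr+W_t-W_s\big)$ in distributions, for all $s<t$.
\item[(S3)] $\mathcal E:=\sup_{\ell>0}\E\psi(\nabla u^\ell)+\E\psi^*(z)<\infty$.
\item[(S4)] $\E\Gamma(\nabla u^\ell,z^\ell)\to0$ as $\ell\to0$.
\end{enumerate}
Its \emph{slope} and \emph{mean flux} are $\Xi:=\E[\nabla u^\ell|\I]$ and $Z:=\E[z|\I]$, where $\I$ is the $\sigma$-field of shift invariant events. It is \emph{ergodic} if $\I$ is trivial.
\end{defn}

The slope does not depend on $\ell$. If $\nabla u$ is a function, which follows from (S3) for $p>1$, then (S4) just says that $z\in\partial\psi(\nabla u)$ a.e. For $p=1$ the definition allows $u_t\in BV_{\rm loc}$. No second moments of $u$ or $\nabla u$ are required.

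The main result of this section says that the inclusion \eqref{eq:main} leaves no freedom in the flux.

\begin{thm}\label{thm:single}
Let $(\nabla u,z,W)$ be a stationary solution.
\begin{enumerate}
\item[(i)] For every Borel selection $a$ of $\partial\psi$ we have $a(\nabla u^\ell)\to z$ in probability as $\ell\to0$.
\item[(ii)] If $\tilde z$ is square integrable, jointly stationary with the solution, and satisfies $\E\Gamma(\nabla u^\ell,\tilde z^\ell)=O(\ell^2)$, then $\tilde z=z$.
\end{enumerate}
\end{thm}

We begin with an energy balance that uses only the linear relation (S2).

\begin{lem}\label{lem:balance}
Let $(\nabla w,g)$ be jointly stationary with $W$ and adapted to a filtration for which {\rm(S1)} holds. Suppose that $\nabla w^\ell\in L^p(\Omega)$, $g\in L^{p'}(\Omega)$ and
\[
d\nabla w=\nabla(\div g\,dt+r*d\cW)
\]
for some $r\in C_c^\infty(\R^d)$. Then
\[
\E[g^\ell\cdot\nabla w^\ell]=\tfrac12\|r^\ell\|_2^2+\E\big[\E[g|\I]\cdot\E[\nabla w^\ell|\I]\big].
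\]
\end{lem}

\begin{proof}
Let $T_Lf:=f-\theta_L*f$. The process $Y_t:=T_Lw_t^\ell(0)$ depends only on $\nabla w^\ell_t$. It is stationary and belongs to $L^p(\Omega)$. It is a real semimartingale with drift $b=\div T_Lg^\ell\in L^{p'}(\Omega)$ and quadratic variation $\|T_Lr^\ell\|_2^2\,dt$.

Let $F_n(y):=n\sqrt{n^2+y^2}$. Then $|F_n'(y)|\le|y|\wedge n$, $0\le F_n''\le1$, $F_n'(y)\to y$ and $F_n''\to1$. It\^o's formula and stationarity give
\[
\E[F_n'(Y)b]+\tfrac12\|T_Lr^\ell\|_2^2\,\E F_n''(Y)=0.
\]
We let $n\to\infty$, integrate by parts using stationarity in space, and use the symmetry of $T_L$. This yields
\begin{equation}\label{eq:TL}
\E[g^\ell\cdot T_L^2\nabla w^\ell]=\tfrac12\|T_Lr^\ell\|_2^2.
\end{equation}
By the mean ergodic theorem, $\theta_L*\nabla w_t^\ell$ converges in $L^p(\Omega)$, as $L\to\infty$, to its conditional expectation given the spatially invariant events. By the equation,
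\[
\E|\theta_L*(\nabla w^\ell_t-\nabla w^\ell_s)|\lesssim L^{-2}|t-s|+L^{-1}|t-s|^{1/2}.
\]
So the limit does not depend on $t$, and it equals $\E[\nabla w^\ell|\I]$. Hence $T_L^2\nabla w^\ell\to\nabla w^\ell-\E[\nabla w^\ell|\I]$ in $L^p(\Omega)$. Since $\|\theta_L*r^\ell\|_2\to0$, the claim follows from \eqref{eq:TL}.
\end{proof}

\begin{lem}\label{lem:energy}
Every stationary solution satisfies
\begin{equation}\label{eq:energy}
\lim_{\ell\to0}\E\psi(\nabla u^\ell)+\E\psi^*(z)=\mathcal E=\kappa+\E[Z\cdot\Xi],
\qquad \E\Gamma(\nabla u^\ell,z^\ell)\lesssim\ell^2.
\end{equation}
Almost every ergodic component of its law is the law of a stationary solution.
\end{lem}

\begin{proof}
Under any shift invariant law, Fatou's lemma and Jensen's inequality give
\[
\E\psi(\nabla u^\ell)\le\liminf_{\ell'\to0}\E\psi(\theta_\ell*\nabla u^{\ell'})\le\liminf_{\ell'\to0}\E\psi(\nabla u^{\ell'}).
\]
So the supremum in (S3) is the limit as $\ell\to0$. Similarly, $\E\psi^*(z^\ell)$ is at most $\E\psi^*(z)$ and converges to it. Under (S1)--(S3), Lemma \ref{lem:balance} gives
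\begin{equation}\label{eq:gap}
\E\Gamma(\nabla u^\ell,z^\ell)=\E\psi(\nabla u^\ell)+\E\psi^*(z^\ell)-\tfrac12\|\rho^\ell\|_2^2-\E[Z\cdot\Xi],
\end{equation}
which tends to $\mathcal E-\kappa-\E[Z\cdot\Xi]$. By (S4) this limit is zero. Then \eqref{eq:gap} is at most $\frac12(\|\rho\|_2^2-\|\rho^\ell\|_2^2)$, which is $O(\ell^2)$ because $\theta$ is even.

We use the ergodic decomposition for Borel actions of $\R^{1+d}$ on Polish spaces \cite{Var63}: the conditional laws given $\I$ are a.s.\ invariant and ergodic. An invariant event can be approximated by events in $\bigcup_s\F_s$, and these can be shifted into $\F_t$. Thus $\I\subseteq\F_t$ up to null sets for every $t$, and conditioning on $\I$ preserves (S1). It clearly preserves (S2). It preserves (S3) by Fatou's lemma, since the supremum is a limit. Consequently \eqref{eq:gap} has a limit under almost every component, and this limit vanishes by Fatou's lemma again.
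\end{proof}

Two stationary solutions with the same $W$ form a \emph{coupled pair} if their joint law is shift invariant and (S1) holds for their joint filtration. Any two stationary solutions can be coupled by making them conditionally independent given $W$, as in the Yamada--Watanabe argument. Indeed, (S1) says that the conditional law of the past of $(\nabla u,z)$ given $W$ depends only on the past increments of $W$, and products of conditional laws inherit this property.

\begin{lem}\label{lem:pair}
Let $(\nabla u,z,W)$ and $(\nabla\tilde u,\tilde z,W)$ be a coupled pair and $D:=\E[(Z-\tilde Z)\cdot(\Xi-\tilde\Xi)]$. Then, for all $\ell>0$ and $y\in\R^d$,
\begin{equation}\label{eq:key}
\E\Gamma(\nabla\tilde u^\ell,z^\ell(\cdot+y))+\E\Gamma(\nabla u^\ell(\cdot+y),\tilde z^\ell)\le D+C(\ell^2+|y|^2).
\end{equation}
In particular, $D\ge0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:balance} with $w=u(\cdot+y)-\tilde u$, $g=z(\cdot+y)-\tilde z$ and $r=\delta_y\rho$. This gives $\E[g^\ell\cdot\nabla w^\ell]\le D+C|y|^2$. Now use \eqref{eq:four} and \eqref{eq:energy}.
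\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
By \eqref{eq:energy}, $z$ itself satisfies the hypothesis of (ii). Both claims therefore follow if we show that $\tilde z^\ell-a(\nabla u^\ell)\to0$ in probability for every $\tilde z$ as in (ii).

\textit{Step 1:} For $h>0$ let
\[
S_h(\xi):=\frac1h\sum_{i=1}^d\big(\psi(\xi+he_i)+\psi(\xi-he_i)-2\psi(\xi)\big)\ge0.
\]
Fenchel's inequality reads $q\cdot\eta\le\psi(\xi+\eta)-\psi(\xi)+\Gamma(\xi,q)$. We use it for $(q,\pm he_i)$ and $(\tilde q,\mp he_i)$ and add, to obtain
\begin{equation}\label{eq:diam}
|q-\tilde q|\le S_h(\xi)+\frac dh\big(\Gamma(\xi,q)+\Gamma(\xi,\tilde q)\big).
\end{equation}
Fix $K\ge1$ and set $h:=K\ell^2$, $\tau:=K^4\ell^4$. By \eqref{eq:diam},
\begin{equation}\label{eq:diam2}
\E\big[|\tilde z^\ell-a(\nabla u^\ell)|\wedge1\big]\le\E\big[S_h(\nabla u^\ell)\wedge1\big]+C/K.
\end{equation}

\textit{Step 2:} By (S2), $\nabla u^\ell_\tau(0)=V+G+R$, where
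\[
V=\nabla u_0^\ell(0),\qquad G=\nabla W^\ell_\tau(0),\qquad R=\int_0^\tau\nabla\div z_t^\ell(0)\,dt.
\]
The second derivatives of $\theta$ have integral zero, and translations are continuous in $L^1$. Hence
\[
\ell^2\,\E|\nabla\div z^\ell|\lesssim\sup_{|y|\le\ell}\E|\delta_yz|\to0\qquad(\ell\to0).
\]
So $\E|R|/h\to0$ for fixed $K$. Moreover, $\E|V|$ is bounded by (S3). For $h\le1$, \eqref{eq:dual} then shows that
\[
|S_h(V+G+R)-S_h(V+G)|\lesssim(1+|V|+|G|+|R|)\,|R|/h\to0
\]
in probability.

The vector $G$ is independent of $V$ and is centered Gaussian with covariance $\tau\int\nabla\rho^\ell\otimes\nabla\rho^\ell$. The matrix $\int\nabla\rho\otimes\nabla\rho$ is positive definite, since $\rho\ne0$ has compact support. If $\gamma$ denotes the density of $G$, it follows for small $\ell$ that
\[
|\partial_i^2(\psi*\gamma)(\xi)|=|\partial_i\psi*\partial_i\gamma(\xi)|\lesssim(1+|\xi|)\tau^{-1/2}.
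\]
Therefore $\E S_h(V+G)\lesssim(1+\E|V|)h\tau^{-1/2}\lesssim1/K$. The upper limit of \eqref{eq:diam2} as $\ell\to0$ is thus at most $C/K$, with $C$ independent of $K$. Let $K\to\infty$.
\end{proof}

\section{Ergodicity in infinite volume}\label{sec:erg}

Solutions of the Cauchy problem, on $\R^d$ or on the torus $\T_N=\R^d/N\mathbb Z^d$, are those of Proposition \ref{prop:cauchy}. Our principal result is

\begin{thm}\label{thm:erg}
Let $\xi\in\R^d$.
\begin{enumerate}
\item[(i)] There is an ergodic stationary solution $(\nabla u^{(\xi)},z^{(\xi)},W)$ with slope $\xi$, and it is unique in law. It is a non-anticipating measurable function of $W$, and hence mixing in space and in time. Every stationary solution is a mixture of these solutions.
\item[(ii)] Let $\nabla u_0$ be spatially homogeneous, square integrable and independent of $W$. Assume that $\theta_L*\nabla u_0\to\xi$ in $L^2(\Omega)$ as $L\to\infty$, which holds if $\nabla u_0$ is ergodic with mean $\xi$. Then the solution of \eqref{eq:main} starting from $u_0$ satisfies
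\[
\lim_{T\to\infty}\frac1T\int_0^T\E\big[|(\nabla u_t-\nabla u_t^{(\xi)})(f)|\wedge1\big]\,dt=0\qquad\forall f\in C_c^\infty(\R^d;\R^d).
\]
\item[(iii)] Consider the solution with $N$-periodic noise starting from $\xi\cdot x$, seen from a uniformly chosen point of $[0,T]\times\T_N$. It converges in law to $(\nabla u^{(\xi)},z^{(\xi)},W)$ as $N,T\to\infty$, at any relative speed.
\end{enumerate}
\end{thm}

\subsection{Non-degeneracy of the flux}

\begin{lem}\label{lem:irred}
For every stationary solution and every unit vector $e$ we have $\P(z\cdot e>0)>0$. Consequently, $z\cdot e$ is not a deterministic constant, and $\E z\in\K$.
\end{lem}

\begin{proof}
Suppose that $z\cdot e\le0$ a.e. We use the noise to impose a large slope in direction $e$ and show that such a flux cannot sustain it.

\textit{Step 1:} There is a $k\in L^2(\R^d)$ such that $f:=\rho*k$ satisfies $\nabla f=e$ on $B_2$. Indeed, on polynomials, convolution with $\rho$ acts as $\sum_{j\ge m}P_j(\partial)$, where $P_j$ is homogeneous of degree $j$ and $P_m\ne0$. Here $m$ is the lowest order of a nonzero moment of $\rho$. The operator $P_m(\partial)$ maps the homogeneous polynomials of degree $m+1$ onto the linear forms, because its adjoint for the scalar product $(P,\tilde P)\mapsto P(\partial)\tilde P(0)$ is multiplication by $P_m$, which is injective. Take a preimage of $e\cdot x$ and set it to zero outside a large ball.

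For $M\ge1$ let
\[
d\Q=\exp\big(M\cW_1(k)-\tfrac12M^2\|k\|_2^2\big)\,d\P.
\]
Then $\Q=\P$ on $\F_0$. By Girsanov's theorem, under $\Q$ the process $\tilde W_t=W_t-Mtf$, $t\in[0,1]$, is an $(\F_t)$-Wiener process with the original law of $W$. For $\ell\le1$ define $Y$ on $[0,1]\times B_1$ by
\[
dY=\div z^\ell\,dt+d\tilde W^\ell,\qquad\nabla Y_0=\nabla u_0^\ell,\qquad\int_{B_1}Y_0=0.
\]
Then $\nabla Y_t=\nabla u_t^\ell-Mte$. Write $\Gamma^\ell:=\Gamma(\nabla u^\ell,z^\ell)$. Since $z^\ell\cdot e\le0$,
\begin{equation}\label{eq:sign}
z^\ell\cdot\nabla Y\ge\psi(\nabla u^\ell)+\psi^*(z^\ell)-\Gamma^\ell.
\end{equation}
All constants below are independent of $M$ and $\ell$.

\textit{Step 2:} Let $\av y:=(1+y^2)^{1/2}$ and $\beta(y):=\av y^p$. Then
\[
|\beta'(y)|\le2\av y^{p-1},\qquad\av y^{-3}\le\beta''(y)\le2,\qquad\beta''(y)\ge(p-1)\av y^{p-2}.
\]
Fix a nonzero $\zeta\in C_c^\infty(B_1;[0,1])$ and an integer $n\ge4/(2-p)$. Put $\chi:=\zeta^n$ and $\Phi_t:=\int\chi\beta(Y_t)$. The choice of $n$ ensures that
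\begin{equation}\label{eq:cut}
\zeta^{n-1}\av Y^{p-1}\le\zeta^{n-p}\av Y^{2p-2}\le1+\chi\beta(Y).
\end{equation}
By It\^o's formula, with a local $\Q$-martingale $\mathcal N$,
\[
d\Phi=\int\Big(-\chi\beta''(Y)z^\ell\cdot\nabla Y-\beta'(Y)z^\ell\cdot\nabla\chi+\tfrac12\|\rho^\ell\|_2^2\,\chi\beta''(Y)\Big)dx\,dt+d\mathcal N.
\]
If $p=1$, the second integrand is bounded. If $p>1$, Young's inequality gives
\[
|\beta'(Y)z^\ell\cdot\nabla\chi|\le\chi\beta''(Y)(1+\psi^*(z^\ell))+C\zeta^{n-p}\av Y^{2p-2}.
\]
Next, $\psi(\xi)\ge c\,e\cdot\xi-C$ and, by \eqref{eq:cut},
\[
\int\chi\beta''(Y)\,e\cdot\nabla u^\ell=Mt\int\chi\beta''(Y)-\int\beta'(Y)\,e\cdot\nabla\chi\ge Mt\int\chi\beta''(Y)-C(1+\Phi).
\]
Combining these estimates with \eqref{eq:sign} and \eqref{eq:cut}, we arrive at
\begin{equation}\label{eq:Phi}
d\Phi+cMt\Big(\int\chi\beta''(Y)\Big)dt\le C\Big(1+\Phi+\int_{B_1}\Gamma^\ell\Big)dt+d\mathcal N.
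\end{equation}

\textit{Step 3:} Let $\tau:=1\wedge\inf\{t:\int_0^t\int_{B_1}\Gamma^\ell\ge1\}$. The Poincar\'e inequality and (S3) give $\E_\Q\Phi_0\le C$. From \eqref{eq:Phi}, localization and Gronwall's lemma we get
\[
\sup_{t\le1}\E_\Q\Phi_{t\wedge\tau}+M\,\E_\Q\int_0^\tau t\int\chi\beta''(Y_t)\,dx\,dt\le C_0.
\]
Given $M$, by (S4) and $\Q\ll\P$ we can choose $\ell$ so small that $\Q(\tau=1)\ge\frac12$. For each $t$, the event $\{\tau=1,\ \Phi_t\le4C_0\}$ then has $\Q$-probability at least $\frac14$. On this event, Jensen's inequality gives
\[
\int\chi\beta''(Y_t)\ge\int\chi\av{Y_t}^{-3}\ge\Big(\int\chi\Big)^4(4C_0)^{-3}=:c_0.
\]
Thus $Mc_0/8\le C_0$ for every $M\ge1$, a contradiction.

Applying the first claim to $e$ and $-e$ shows that $z\cdot e$ is not constant. Finally, $\E z\in\dom\psi^*$ by Jensen's inequality. If $\E z$ were a boundary point, there would be a unit vector $e$ with $q\cdot e\le\E z\cdot e$ for all $q\in\dom\psi^*$. This would force $z\cdot e=\E z\cdot e$ a.e.
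\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
Every ergodic stationary solution is a non-anticipating measurable function of $W$. If two of them have slopes $\xi,\tilde\xi$ and mean fluxes $q,\tilde q$, then
\[
(q-\tilde q)\cdot(\xi-\tilde\xi)\ge0,
\]
with equality only if they have the same law.
\end{prop}

\begin{proof}
Couple the two solutions conditionally independently given $W$. The inequality is contained in Lemma \ref{lem:pair}. Suppose that equality holds, so that $D=0$.

\textit{Step 1:} By \eqref{eq:key} with $y=0$ and Theorem \ref{thm:single}, we have $z=\tilde z$. This applies in particular to two conditionally independent copies of one ergodic solution. Hence the flux of every ergodic solution is a measurable function of $W$. By stationarity this function commutes with each shift a.s. It follows that $z$, like $W$, is ergodic under time shifts alone and under space shifts alone.

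Since $z=\tilde z$, (S2) shows that $b^\ell:=\nabla\tilde u_t^\ell(0)-\nabla u_t^\ell(0)$ does not depend on $t$. It is therefore independent of $z$. Indeed, for bounded measurable $F,G$,
\[
\E[F(b^\ell)G(z)]=\E\Big[F(b^\ell)\frac1T\int_0^TG(z_{t+\cdot})\,dt\Big]\longrightarrow\E F(b^\ell)\,\E G(z).
\]

\textit{Step 2:} At $x=0$ we have the identity
\[
\delta_yz^\ell\cdot b^\ell=\Gamma(\nabla u^\ell,z^\ell(\cdot+y))-\Gamma(\nabla\tilde u^\ell,z^\ell(\cdot+y))+\Gamma(\nabla\tilde u^\ell,z^\ell)-\Gamma(\nabla u^\ell,z^\ell).
\]
Each of the four gaps has expectation $O(\ell^2+|y|^2)$, by \eqref{eq:key} for the pairs $(u,\tilde u)$ and $(u,u)$. Define seminorms on $\R^d$ by
\[
N_{\ell,y}(b):=\E|\delta_yz^\ell\cdot b|,\qquad N_\ell(b):=\int_{B_1}N_{\ell,y}(b)\,dy.
\]
By independence, $\E N_{\ell,y}(b^\ell)\lesssim\ell^2+|y|^2$. The triangle inequality and stationarity give $N_{\ell,y}\le nN_{\ell,y/n}$ for $n\in\mathbb N$. For $\ell=1/n$ we conclude that
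\begin{equation}\label{eq:Nl}
\E N_\ell(b^\ell)\lesssim\ell.
\end{equation}

\textit{Step 3:} As $\ell\to0$, the $N_\ell$ converge uniformly on the unit sphere to
\[
N_0(b):=\int_{B_1}\E|\delta_yz\cdot b|\,dy.
\]
If $N_0(e)=0$ for a unit vector $e$, then $z\cdot e$ does not depend on $x$. By ergodicity in space and stationarity in time it is a deterministic constant, contrary to Lemma \ref{lem:irred}. So $N_0$ is a norm, and $N_\ell(b)\ge c|b|$ for small $\ell$. Now \eqref{eq:Nl} yields $\E|\nabla\tilde u^\ell-\nabla u^\ell|\to0$ along $\ell=1/n$. Hence $\nabla\tilde u=\nabla u$, and the two solutions coincide.

For two conditionally independent copies, this shows that $(\nabla u,z)$ is a function of $W$. By (S1), its restriction to $(-\infty,t]$ depends only on the increments of $W$ up to time $t$.
\end{proof}

\subsection{Tightness and identification of limits}

Let $(u_n,z_n)$ be solutions of the Cauchy problem, on $\R^d$ or on tori whose size tends to infinity. Let $R_n\subset[0,\infty)\times\R^d$ be boxes all of whose side lengths tend to infinity, and write
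\[
[f]_n:=\frac1{|R_n|}\int_{R_n}\E f\,dx\,dt.
\]
We call the sequence \emph{admissible} if, with $C$ independent of $n$ and of $\ell\le1$,
\begin{equation}\label{eq:adm}
[\psi(\nabla u_n)+\psi^*(z_n)]_n\le C,\qquad[\Gamma(\nabla u_n^\ell,z_n^\ell)]_n\le C\ell^2.
\end{equation}
Choose $r_n\to\infty$ so slowly that the set $R_n^-$ of points at distance at least $r_n$ from the complement of $R_n$ satisfies $|R_n^-|/|R_n|\to1$. The \emph{recentered solution} is the triple formed by $\nabla u_n$, $z_n$ and the noise, shifted to an independent uniform point of $R_n^-$. Before the initial time we keep $\nabla u_n$ constant and put $z_n=0$.

\begin{lem}\label{lem:tight}
The recentered solutions of an admissible sequence are tight on $\X$, and every limit point is a stationary solution. Along the corresponding subsequence, $[z_n]_n\to\E Z$ and, for all $\eta\in\R^d$ and $q\in\dom\psi^*$,
\begin{equation}\label{eq:lsc}
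\kappa+\E[(Z-q)\cdot(\Xi-\eta)]\le\liminf_{n\to\infty}\,[(z_n-q)\cdot(\nabla u_n-\eta)]_n.
\end{equation}
\end{lem}

\begin{proof}
Let $f\ge0$ be a random field. For large $n$, the expected integral of the recentered $f$ over a fixed bounded set $U$ is at most $|U|\,[f]_n\,|R_n|/|R_n^-|$.

By \eqref{eq:adm} and \eqref{eq:dual}, the recentered $z_n$ are therefore bounded in $L^2(\Omega\times U)$, and hence tight on $H^{-1}_{\rm loc}$. This bound also gives the convergence of the means. The recentered $\nabla u_n$ are bounded in $L^1(\Omega\times U)$. After subtraction of the gradient of the noise, their time derivatives $\nabla\div z_n$ are locally bounded in $L^2(\Omega;L^2_tH^{-2}_x)$. These differences are thus bounded in probability in $C^{1/2}_{\rm loc}(\R;H^{-d-2}_{\rm loc})$. On any bounded set, the noise has the law of $W$ for large $n$. Tightness follows from the Arzel\`a--Ascoli theorem.

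A fixed shift changes the law of the base point by $o(1)$ in total variation, so limit points are shift invariant. Being curl free and (S2) are closed conditions. Property (S1) can be tested with bounded continuous local functionals, so it passes to the limit.

Let $U$ be the unit cube. The functionals $\int_U\psi(\nabla u^\ell)$, $\int_U\psi^*(z)$ and $\int_U\Gamma(\nabla u^\ell,z^\ell)$ are lower semicontinuous on $\X$. Indeed, convergence in $\X$ implies uniform convergence of $\nabla u^\ell$ on $U$. If the second or third functional stays bounded, then by \eqref{eq:dual} the field $z$ or $z^\ell$, respectively, converges weakly in $L^2(U)$, and convexity applies. The portmanteau theorem, Jensen's inequality and \eqref{eq:adm} now give (S3) and (S4).

By \eqref{eq:four},
\[
(z_n-q)\cdot(\nabla u_n-\eta)=\Gamma(\nabla u_n,q)+\Gamma(\eta,z_n)-\Gamma(\eta,q).
\]
The first two terms are nonnegative convex functions of $\nabla u_n$ and $z_n$. By the same argument, the right-hand side of \eqref{eq:lsc} is at least $\E\Gamma(\nabla u^\ell,q)+\E\Gamma(\eta,z)-\Gamma(\eta,q)$. As $\ell\to0$, this tends to $\mathcal E-q\cdot\E\Xi-\eta\cdot\E Z+q\cdot\eta$. By \eqref{eq:energy}, that is the left-hand side of \eqref{eq:lsc}.
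\end{proof}

The slope of a limit could be random. For $p=1$, part of it could also be lost in rare, very high steps. The next lemma excludes both possibilities.

\begin{lem}\label{lem:ident}
Suppose that an admissible sequence satisfies
\begin{equation}\label{eq:crit}
[\nabla u_n]_n\to\xi,\qquad\limsup_{n\to\infty}\,[z_n\cdot(\nabla u_n-\xi)]_n\le\kappa.
\end{equation}
Then there is an ergodic stationary solution with slope $\xi$, the recentered solutions converge to it in law, and $[z_n]_n$ converges to its mean flux.
\end{lem}

\begin{proof}
Consider a limit point, and let $(\tilde\Xi,\tilde Z)$ be an independent copy of $(\Xi,Z)$. By \eqref{eq:lsc} with $\eta=\xi$, for all $q\in\dom\psi^*$,
\[
\tfrac12\E[(Z-\tilde Z)\cdot(\Xi-\tilde\Xi)]+(\E Z-q)\cdot(\E\Xi-\xi)=\E[(Z-q)\cdot(\Xi-\xi)]\le0.
\]
The first integrand is nonnegative by Lemma \ref{lem:energy} and Proposition \ref{prop:unique}. Since $\E Z\in\K$ by Lemma \ref{lem:irred}, we may take $q=\E Z-\varepsilon(\E\Xi-\xi)$ with $\varepsilon>0$ small. It follows that $\E\Xi=\xi$ and that $(Z-\tilde Z)\cdot(\Xi-\tilde\Xi)=0$ a.s.

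By Proposition \ref{prop:unique}, almost all ergodic components coincide. So the limit point is ergodic with slope $\xi$. The same proposition shows that there is only one such law, and hence the whole sequence converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:erg}}

Let $u$ be as in (ii), $T_n\to\infty$ and $R_n=[0,T_n]^{1+d}$. The field $u_0-\theta_L*u_0$ is homogeneous and square integrable. We apply \eqref{eq:ito} to $w=u-\theta_L*u_0$ and obtain
\begin{equation}\label{eq:flat}
[z\cdot(\nabla u-\theta_L*\nabla u_0)]_n\le\kappa+C_L/T_n,
\end{equation}
where $C_L=0$ if $u_0=\xi\cdot x$. Since $z\cdot\nabla u=\psi(\nabla u)+\psi^*(z)$, this and \eqref{eq:dual} give the first bound in \eqref{eq:adm}. The second is \eqref{eq:second}. Moreover $\E\nabla u_t=\xi$, because $u_t-u_0$ is homogeneous. Letting $n\to\infty$ and then $L\to\infty$ in \eqref{eq:flat} yields \eqref{eq:crit}.

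Lemma \ref{lem:ident}, applied with $u_0=\xi\cdot x$, gives the existence claim in (i). The rest of (i) follows from Proposition \ref{prop:unique} and Lemma \ref{lem:energy}. The same computation on $\T_{N_n}$, with $R_n=[0,T_n]\times[0,N_n]^d$, proves (iii).

For (ii), write $\nabla u^{(\xi)}_0(f)=\varphi(W)$ with $\varphi$ measurable. Let $A_n$ be the recentered $\nabla u$ at time zero, tested with $f$, and let $W^{(n)}$ be the recentered noise. By Lemma \ref{lem:ident}, $(A_n,W^{(n)})\to(\varphi(W),W)$ in law. Each $W^{(n)}$ has the law of $W$. So for every continuous $\tilde\varphi$,
\[
\limsup_{n\to\infty}\E\big[|A_n-\varphi(W^{(n)})|\wedge1\big]\le2\,\E\big[|\varphi(W)-\tilde\varphi(W)|\wedge1\big].
\]
The right-hand side can be made arbitrarily small. By homogeneity, the expectation on the left differs by $o(1)$ from the time average in (ii) at $T=T_n$. \qed

\section{Absence of facets}\label{sec:facets}

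Theorem \ref{thm:erg} allows us to define the effective flux
\[
\bar a(\xi):=\E z^{(\xi)},\qquad\xi\in\R^d.
\]
A facet of slope $\xi$ corresponds to a flux that is multivalued at $\xi$. The next theorem shows that the effective equation has none.

\begin{thm}\label{thm:flux}
The map $\bar a$ is a homeomorphism from $\R^d$ onto $\K$, and
\[
(\bar a(\xi)-\bar a(\eta))\cdot(\xi-\eta)>0\quad\text{for }\xi\ne\eta,\qquad\Gamma(\xi,\bar a(\xi))\le\tfrac12\|\rho\|_2^2.
\]
In particular, $|\bar a(\xi)|\lesssim1+|\xi|$.
\end{thm}

For $\psi=|\cdot|$ the set $\K$ is the open unit ball. In this case, rescaling time and height shows that replacing $\rho$ by $\sigma\rho$ replaces $\bar a(\xi)$ by $\bar a(\xi/\sigma^2)$. So the singularity of $\xi/|\xi|$ is rounded at slopes of order $\sigma^2$. On the microscopic level we obtain

\begin{thm}\label{thm:tv}
Let $\psi=|\cdot|$ and let $(\nabla u,z,W)$ be a stationary solution. For each $t$, almost surely, $u_t\in W^{1,1}_{\rm loc}(\R^d)$ and $u_t$ is constant on no ball. Moreover, $|z|=1$ and $z\cdot\nabla u=|\nabla u|$ almost everywhere.
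\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
Strict monotonicity is Proposition \ref{prop:unique}, and $\bar a(\xi)\in\K$ by Lemma \ref{lem:irred}. Jensen's inequality and \eqref{eq:energy} give
\[
\psi(\xi)+\psi^*(\bar a(\xi))\le\mathcal E=\kappa+\xi\cdot\bar a(\xi).
\]
This is the bound on $\Gamma$. Together with \eqref{eq:dual} it implies linear growth.

To prove continuity, let $\xi_n\to\xi$ and let $u_n$ start from $\xi_n\cdot x$. By Lemma \ref{lem:ident} we can choose $T_n\ge n$ such that $|[z_n]_n-\bar a(\xi_n)|\le1/n$ for $R_n=[0,T_n]^{1+d}$. By \eqref{eq:flat}, $[z_n\cdot(\nabla u_n-\xi_n)]_n\le\kappa$. Together with \eqref{eq:second}, this shows that the diagonal sequence is admissible and satisfies \eqref{eq:crit}. Hence $[z_n]_n\to\bar a(\xi)$, and so $\bar a(\xi_n)\to\bar a(\xi)$.

If $q\in\K$, then $\psi(\xi)-q\cdot\xi\to\infty$ as $|\xi|\to\infty$. Therefore
\[
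(\bar a(\xi)-q)\cdot\xi\ge\psi(\xi)-\kappa-q\cdot\xi>0
\]
on a large sphere. By Brouwer's theorem, $q$ lies in the range of $\bar a$. The inverse is continuous by invariance of domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
By Lemma \ref{lem:energy} we may assume that the solution is ergodic.

\textit{Step 1:} Let $a_\pm$ be the selections of $\partial\psi$ with $a_\pm(0)=\pm e_1$. By Theorem \ref{thm:single}, both $a_+(\nabla u^\ell)$ and $a_-(\nabla u^\ell)$ converge to $z$. Hence $|z|=1$ and $\P(\nabla u^\ell=0)\to0$. The latter shows that $u_t$ is a.s.\ not constant on a given ball. It suffices to consider countably many balls.

\textit{Step 2:} We show that the flux varies little where the gradient is large. For $\xi\ne0$ and $|q|\le1$ we have $\Gamma(\xi,q)\ge\frac12|\xi|\,\big|q-\xi/|\xi|\big|^2$. Thus
\[
|\xi|\,|q-\tilde q|^2\le4\big(\Gamma(\xi,q)+\Gamma(\xi,\tilde q)\big).
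\]
Fix a unit vector $e$. For $h\in(0,1)$ put $y=he$, $\ell=h^2$ and
\[
U:=h^{-1}\delta_yu^\ell=\int_0^1e\cdot\nabla u^\ell(\cdot+sy)\,ds.
\]
We take $\xi=\nabla u^\ell(\cdot+sy)$, $q=z^\ell$ and $\tilde q=z^\ell(\cdot+y)$, integrate in $s$, and use \eqref{eq:key} for the pair $(u,u)$. This gives $\E[|U|\,|\delta_yz^\ell|^2]\lesssim h^2$. Also $\E|U|\lesssim1$. For $M\ge1$ it follows that
\begin{equation}\label{eq:large}
h^{-1}\E\big[|\delta_yz^\ell|1_{|U|\ge M}\big]\lesssim M^{-1/2},\qquad\P(|U|\ge M)\lesssim M^{-1}.
\end{equation}

\textit{Step 3:} We show that the singular part of $\nabla u$ cannot grow. Let $G$ be smooth, even and convex, with $G=0$ on $[-1,1]$ and $G'=1$ on $[2,\infty)$. Put $G_M:=MG(\cdot/M)$. Fix $t>0$ and $0\le\chi\in C_c^\infty(\R^d)$. By It\^o's formula,
\begin{align*}
\int\chi G_M(U_t)-\int\chi G_M(U_0)={}&-h^{-2}\int_0^t\!\!\int\chi G_M''(U)\,\delta_yz^\ell\cdot\delta_y\nabla u^\ell\\
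&-h^{-1}\int_0^t\!\!\int G_M'(U)\,\delta_yz^\ell\cdot\nabla\chi\\
&+\frac{\|\delta_y\rho^\ell\|_2^2}{2h^2}\int_0^t\!\!\int\chi G_M''(U)+\mathcal N_t.
\end{align*}
By \eqref{eq:four} and \eqref{eq:energy}, the positive part of the first term on the right has expectation $O(\ell^2/h^2)=O(h^2)$. The second term is $O(M^{-1/2})$ in $L^1(\Omega)$ by \eqref{eq:large}, and the third is $O(M^{-1})$. The martingale satisfies
\[
\E\mathcal N_t^2\le t\|\nabla\rho\|_1^2\,\E\|\chi G_M'(U)\|_2^2\lesssim M^{-1}.
\]
Hence
\begin{equation}\label{eq:mono}
\E\Big(\int\chi G_M(U_t)-\int\chi G_M(U_0)\Big)^+\lesssim h^2+M^{-1/2}.
\end{equation}

By (S3), $\mu_t:=e\cdot\nabla u_t$ is a Radon measure. Write $\mu_t=m_t\,dx+\mu_t^s$ for its Lebesgue decomposition. We have $U_t=k_h*\mu_t$ for probability densities $k_h$ whose supports shrink to the origin. Therefore
\[
\int\chi G_M(U_t)\to\int\chi G_M(m_t)+\int\chi\,d|\mu_t^s|\qquad(h\to0).
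\]
Here the lower bound is the weak$^*$ lower semicontinuity of the right-hand side as a functional of $\mu_t$ \cite[Theorem 2.34]{AFP00}. The upper bound follows from $G_M(U_t)\le k_h*G_M(m_t)+k_h*|\mu_t^s|$. Letting $h\to0$ and then $M\to\infty$ in \eqref{eq:mono}, Fatou's lemma gives
\[
\int\chi\,d|\mu_t^s|\le\int\chi\,d|\mu_0^s|\quad\text{a.s.}
\]

\textit{Step 4:} The two sides of this inequality have the same law, so they are equal a.s. By Theorem \ref{thm:erg} the solution is ergodic under time shifts. Hence $|\mu_0^s|$ is a deterministic measure. It is translation invariant and singular, so it vanishes. As $e$ was arbitrary, $u_t\in W^{1,1}_{\rm loc}$. Finally, (S4) and Fatou's lemma give $z\cdot\nabla u=|\nabla u|$.
\end{proof}

\section{Convergence of solutions: Microscopic to macroscopic}\label{sec:hydro}

Let $h_0\in H^1(\T_1)$ and let $(u,z)$ solve \eqref{eq:main} on $\T_N$ with $u_0=Nh_0(\cdot/N)$. Set
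\[
X_t^N(x):=N^{-1}u_{N^2t}(Nx),\qquad J_t^N(x):=z_{N^2t}(Nx).
\]
Then $X^N$ solves
\[
dX^N\in\div\partial\psi(\nabla X^N)\,dt+dW^N\qquad\text{on }\T_1.
\]
The noise $W^N$ has the same pointwise variance as $W$ and correlation length of order $1/N$. It tends to zero as a distribution, but it changes the limit equation.

\begin{thm}\label{thm:hydro}
Let $h$ solve $\partial_th=\div\bar a(\nabla h)$ on $\T_1$ with initial datum $h_0$. Then, for every $T>0$,
\[
\lim_{N\to\infty}\sup_{t\le T}\E\|X_t^N-h_t\|_{L^2(\T_1)}^2=0.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:flux}, $\bar a$ is continuous and monotone, hence maximal monotone, and it has linear growth. Proposition \ref{prop:cauchy} with zero noise provides a unique $h$ with $\nabla h\in L^\infty(0,T;L^2)$. For $\eta\in\R^d$ let
\[
m^N(t,x;\eta):=\E\big[(J_t^N(x)-\bar a(\eta))\cdot(\nabla X_t^N(x)-\eta)\big]-\kappa.
\]
After rescaling, \eqref{eq:ito} reads
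\begin{equation}\label{eq:rel}
\tfrac12\E\|X_t^N-h_t\|_2^2=-\int_0^t\!\!\int m^N(s,x;\nabla h_s(x))\,dx\,ds.
\end{equation}

\textit{Step 1:} Applied to $X^N$ alone, \eqref{eq:ito} gives
\begin{equation}\label{eq:apriori}
\E\int_0^T\!\!\int\psi(\nabla X^N)+\psi^*(J^N)\le\tfrac12\|h_0\|_2^2+\kappa T.
\end{equation}
In particular, $\E J^N$ is bounded in $L^2([0,T]\times\T_1)$.

We also need an $L^2$ bound on $\E\nabla X^N$. The law of the noise is translation invariant, so $\E X_t^N(\cdot+y)$ is the mean of the solution starting from $h_0(\cdot+y)$. By \eqref{eq:ito}, solutions with the same noise contract in mean square. Hence $\|\delta_y\E X_t^N\|_2\le\|\delta_yh_0\|_2$, and
\begin{equation}\label{eq:mean}
\|\E\nabla X_t^N\|_2\le\|\nabla h_0\|_2.
\end{equation}

\textit{Step 2:} Let $R\subset[0,T]\times[0,1]^d$ be a box, and let $R_N$ be its image under $(t,x)\mapsto(N^2t,Nx)$. By \eqref{eq:apriori} and \eqref{eq:second}, the microscopic solutions are admissible on $R_N$. By Theorem \ref{thm:erg}, every limit point has $Z=\bar a(\Xi)$. So \eqref{eq:lsc} with $q=\bar a(\eta)$ and the monotonicity of $\bar a$ give
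\[
\liminf_{N\to\infty}\int_Rm^N(s,x;\eta)\,dx\,ds\ge0\qquad\forall\eta\in\R^d.
\]
Fix $t\le T$. Choose step functions $\eta_j$, constant on finitely many boxes, with $\eta_j\to\nabla h$ in $L^2([0,t]\times\T_1)$. Then $\bar a(\eta_j)\to\bar a(\nabla h)$ in $L^2$ as well. The function $m^N$ depends on $\eta$ only through
\[
-\bar a(\eta)\cdot\E\nabla X^N-\eta\cdot\E J^N+\eta\cdot\bar a(\eta).
\]
By Step 1, $m^N(\cdot\,;\eta_j)\to m^N(\cdot\,;\nabla h)$ in $L^1$, uniformly in $N$. It follows that \eqref{eq:rel} tends to zero for each $t$.

\textit{Step 3:} Since $J^N\cdot\nabla X^N\ge0$, we deduce from \eqref{eq:rel}--\eqref{eq:mean} that
\[
\E\|X_t^N-h_t\|_2^2\le\E\|X_s^N-h_s\|_2^2+C(t-s)^{1/2},\qquad0\le s\le t\le T,
\]
with $C$ independent of $N$. So the convergence is uniform in $t$.
\end{proof}

\appendix

\section{The Cauchy problem}\label{app:cauchy}

We work on the canonical probability space of the data, in one of two settings.

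In the \emph{homogeneous} setting, $\nabla u_0$ is a square integrable, spatially homogeneous gradient field on $\R^d$, independent of $W$. Space shifts act on $\Omega$ and preserve $\P$ and the filtration. We let $\cH\cong L^2(\Omega)$ be the space of square integrable fields that are covariant under these shifts.

In the \emph{periodic} setting, $\cW$ is cylindrical on $L^2(\T_N)$, $N$ is large compared with the support of $\rho$, and $u_0-\xi\cdot x\in H^1(\T_N)$ is deterministic for some $\xi$. We let $\cH=L^2(\Omega\times\T_N)$ with normalized Lebesgue measure, and in this appendix $\E$ includes the spatial average.

In both cases, let $w$ be adapted with $dw=\div g\,dt+r*d\cW$, $w_0\in\cH$ and $\nabla w,g\in L^2(0,T;\cH)$. Then
\begin{equation}\label{eq:ito}
\tfrac12\E w_t^2+\int_0^t\E[g\cdot\nabla w]\,ds=\tfrac12\E w_0^2+\tfrac t2\|r\|_2^2.
\end{equation}
To see this, apply It\^o's formula to $w_t^\ell(x)^2$, integrate by parts and let $\ell\to0$.

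\begin{prop}\label{prop:cauchy}
Let $a$ be an everywhere defined maximal monotone operator on $\R^d$ with $|q|\lesssim1+|\xi|$ for $q\in a(\xi)$. We allow $\rho=0$. There is an adapted pair $(u,z)$ such that $u-u_0$, $\nabla u$ and $z$ belong to $L^\infty(0,T;\cH)$ for all $T$, and
\[
du=\div z\,dt+dW,\qquad z\in a(\nabla u)\quad\text{a.e.}
\]
The process $u$ is unique. If $a=\partial\psi$, then for $\ell\le1$
\begin{equation}\label{eq:second}
\int_0^T\E\Gamma(\nabla u^\ell,z^\ell)\,dt\lesssim\ell^2\big(\E|\nabla u_0|^2+T\big).
\end{equation}
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{eq:ito}. Let $a_\varepsilon$ be the sum of the Yosida approximation of $a$ and $\varepsilon$ times the identity. It is Lipschitz and strongly monotone. We seek $u_\varepsilon=u_0+W+Y$ with
\[
\partial_tY=\div a_\varepsilon(\nabla u_0+\nabla W+\nabla Y),\qquad Y_0=0.
\]
This is a deterministic evolution equation in the Gelfand triple given by $\{f\in\cH:\nabla f\in\cH\}\subset\cH$. Its operator is monotone, continuous, of linear growth, and coercive up to a multiple of $\|\cdot\|_\cH^2$. Such an equation has a unique solution by Lions' theorem \cite[Section III.4]{Sho97}. The solution is adapted, since on $[0,t]$ the same problem can be solved in the subspace of $\F_t$-measurable fields.

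Put $z_\varepsilon=a_\varepsilon(\nabla u_\varepsilon)$. By \eqref{eq:ito} for $w=\delta_yu_\varepsilon$,
\begin{equation}\label{eq:shift}
\E|\delta_yu_\varepsilon(t)|^2+2\int_0^t\E[\delta_yz_\varepsilon\cdot\delta_y\nabla u_\varepsilon]\,ds\le|y|^2\big(\E|\nabla u_0|^2+t\|\nabla\rho\|_2^2\big).
\end{equation}
So $\nabla u_\varepsilon$ and $z_\varepsilon$ are bounded in $L^\infty(0,T;\cH)$. By \eqref{eq:ito}, so is $u_\varepsilon-u_0$. Weak limits $(u,z)$ satisfy $du=\div z\,dt+dW$, and $u_\varepsilon(T)-u_0\rightharpoonup u_T-u_0$ in $\cH$. Comparing \eqref{eq:ito} for $u_\varepsilon-u_0$ and for $u-u_0$ gives
\[
\limsup_{\varepsilon\to0}\int_0^T\E[z_\varepsilon\cdot\nabla u_\varepsilon]\,dt\le\int_0^T\E[z\cdot\nabla u]\,dt.
\]
The pair $(\nabla u_\varepsilon,z_\varepsilon)$ is within $O(\varepsilon)$, in $L^2$, of a pair in the graph of $a$. A maximal monotone graph is closed under weak limits satisfying the last inequality \cite[Proposition 2.5]{Bre73}. Hence $z\in a(\nabla u)$.

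The pair $(u,z)$ satisfies \eqref{eq:shift} too, by \eqref{eq:ito}. If $a=\partial\psi$, Jensen's inequality and \eqref{eq:four} show that $\Gamma(\nabla u^\ell,z^\ell)(x)$ is at most
\[
\iint\theta_\ell(x-y)\theta_\ell(x-y')\,(z(y)-z(y'))\cdot(\nabla u(y)-\nabla u(y'))\,dy\,dy'.
\]
This gives \eqref{eq:second}.
\end{proof}

\section{Notation}\label{app:not}

The letters $c,C$ denote positive constants that may vary between occurrences, and $A\lesssim B$ means $A\le CB$. The conjugate exponent of $p$ is $p'\in(2,\infty]$, the norm of $L^m$ is $\|\cdot\|_m$, and $B_r$ is the ball of radius $r$ about the origin. We fix an even probability density $\theta\in C_c^\infty(B_1)$ and set $\theta_\ell=\ell^{-d}\theta(\cdot/\ell)$.

The path space is the Polish space
\[
\X:=C\big(\R;H^{-d-3}_{\rm loc}(\R^d)\big)^d\times H^{-1}_{\rm loc}(\R^{1+d})^d\times\{W\in C(\R^{1+d}):W_0=0\}.
\]
The shift by $(s,y)$ translates the first two components and replaces $W$ by $W_{s+\cdot}(\cdot+y)-W_s(\cdot+y)$. Integrals involving $\psi^*$ are $+\infty$ if its argument is not a square integrable function.

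For a stationary field $f$ that is defined only almost everywhere, $\E f$ denotes the expectation of its integral over the unit cube of $\R^{1+d}$. Probabilities, conditional expectations and $L^m(\Omega)$ norms are understood in the same way.

\begin{thebibliography}{99}

\bibitem{AFP00} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Anz83} G.~Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983), 293--318.

\bibitem{AW23} S.~Armstrong, W.~Wu, The scaling limit of the continuous solid-on-solid model, arXiv:2310.13630.

\bibitem{BDPR09} V.~Barbu, G.~Da Prato, M.~R\"ockner, Stochastic nonlinear diffusion equations with singular diffusivity, \emph{SIAM J. Math. Anal.} 41 (2009), 1106--1120.

\bibitem{BT26} G.~Barrera, J.~M.~T\"olle, Mixing times for the stochastic $p$-Laplace equation, arXiv:2602.00853.

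\bibitem{Bre73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BE76} H.~Brezis, I.~Ekeland, Un principe variationnel associ\'e \`a certaines \'equations paraboliques. Le cas ind\'ependant du temps, \emph{C. R. Acad. Sci. Paris} 282 (1976), 971--974.

\bibitem{BCS26} S.~Buchholz, C.~Cotar, F.~Schweiger, Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian free field, arXiv:2608.14526.

\bibitem{CDS} P.~Cardaliaguet, N.~Dirr, P.~E.~Souganidis, Scaling limits and stochastic homogenization for some nonlinear parabolic equations, arXiv:2004.03857.

\bibitem{Dar24} P.~Dario, Hydrodynamic limit for a class of degenerate convex $\nabla\varphi$-interface models, arXiv:2409.20405.

\bibitem{FP10} N.~Fournier, J.~Printems, Absolute continuity for some one-dimensional processes, \emph{Bernoulli} 16 (2010), 343--360.

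\bibitem{FS97} T.~Funaki, H.~Spohn, Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model, \emph{Comm. Math. Phys.} 185 (1997), 1--36.

\bibitem{GT16} B.~Gess, J.~M.~T\"olle, Ergodicity and local limits for stochastic local and nonlocal $p$-Laplace equations, \emph{SIAM J. Math. Anal.} 48 (2016), 4094--4125; arXiv:1507.04545.

\bibitem{SST} F.~Seib, W.~Stannat, J.~M.~T\"olle, Stability and moment estimates for the stochastic singular $\Phi$-Laplace equation, arXiv:2103.03194.

\bibitem{She05} S.~Sheffield, \emph{Random surfaces}, Ast\'erisque 304 (2005).

\bibitem{Sho97} R.~E.~Showalter, \emph{Monotone operators in Banach space and nonlinear partial differential equations}, Amer. Math. Soc., 1997.

\bibitem{Spo93} H.~Spohn, Surface dynamics below the roughening transition, \emph{J. Physique I} 3 (1993), 69--81.

\bibitem{Var63} V.~S.~Varadarajan, Groups of automorphisms of Borel spaces, \emph{Trans. Amer. Math. Soc.} 109 (1963), 191--220.

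\end{thebibliography}

\end{document}
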